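# The Primitive Complexity of Near-Optimal Revenue

Claude

*Autonomous unpublished manuscript*

## Abstract

The *primitive complexity* of a menu over $m$ items, introduced by Babaioff, Dobzinski and Kupfer, is the number of "selling separately" operations needed to find the buyer's favorite entry. They asked whether polylogarithmic primitive complexity is compatible with a $1-\varepsilon$ fraction of the optimal revenue. They left this open even for an additive buyer with independent values.

We show that $O(\log(m/\varepsilon))$ operations in expectation suffice for every distribution over additive valuations, with arbitrary correlation and unbounded values. The result extends to Bayesian auctions with many bidders. It is tight in both parameters: the answer is $\Theta(\min\{m,\log(m/\varepsilon)\})$. The expectation cannot be dropped, since for some distribution every finite near-optimal menu needs $\Omega(m)$ operations on some valuation.

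We also settle the other two questions of that paper. A most valuable set of size $k$ of a gross substitutes valuation can be found with polylogarithmically many queries. Bundle-size pricing may earn only a $2^{-m^{\Omega(1)}}$ fraction of the optimal deterministic revenue, even when the distribution is symmetric.

## 1 Introduction

How much revenue must a seller of $m$ items give up to keep her mechanism simple? The answer depends on how simplicity is measured. The best studied measure is the number of entries in the menu. For an additive buyer with independent values, the better of selling separately and selling the grand bundle earns a constant fraction of the optimum [3], but a $1-1/m$ fraction may need exponentially many entries [2]. With correlated values, no bound on the number of entries guarantees any positive fraction, even for two items [13].

Babaioff, Dobzinski and Kupfer [1] proposed to count instead the work needed to locate the buyer's favorite entry. The unit of work is one "selling separately" operation: item prices are posted, and the buyer names a demanded bundle and its value. They showed that the revenue of the best *bundle-size pricing* can be approached with polylogarithmically many operations, in expectation over the prior.

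**The Primitive Complexity of the Optimum.** Bundle-size pricing is a restricted benchmark. The final question of [1] is whether the true optimum can be approached at a similar cost. The obstacle is that the entry must be found exactly, since returning an almost-best entry breaks incentive compatibility. A near-optimal menu may have exponentially many entries that are almost tied.

**Our Results.** The answer is positive, and independence is not needed. Complexity is measured in expectation over the prior, as in the revenue theorem of [1].

**Theorem I:** For every distribution over additive valuations with finite optimal revenue, some finite menu earns a $1-\varepsilon$ fraction of that revenue and has expected primitive complexity $O(\log(m/\varepsilon))$.

One operation performs a step of binary search on all $m$ values at once, so logarithmically many operations determine them to inverse-polynomial precision. We modify a near-optimal menu so that this precision almost always identifies the exact best entry. The method also handles competition.

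**Theorem II:** For $n$ independent additive bidders, each with arbitrarily correlated item values, a $1-\varepsilon$ fraction of the optimal Bayesian revenue can be earned by an exactly Bayesian incentive compatible auction that uses $O(\log(nm/\varepsilon))$ operations per bidder in expectation.

Most of the technical work goes into showing that Theorem I cannot be improved.

**Theorem III:** There is a constant $\varepsilon_0>0$ such that:

- **The bound is tight.** For every $\varepsilon\le\varepsilon_0$ there is a distribution on which every $(1-\varepsilon)$-optimal menu needs $\Omega(\min\{m,\log(m/\varepsilon)\})$ operations in expectation.
- **The expectation is necessary.** There is a distribution on which every finite $(1-\varepsilon_0)$-optimal menu needs $\Omega(m)$ operations for some valuation.

These bounds hold for menus of lotteries and for randomized algorithms, although each operation returns an exact real number. The idea is that an operation can resolve any number of ties that involve a single item, but only one direction's worth of ties *between* items. We construct distributions that force the seller to create many ties of the second kind.

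The two remaining questions of [1] concern bundle-size pricing.

**Theorem IV:** For every gross substitutes valuation and every $k$, a most valuable set of size $k$ can be found with $O(\log^5 m)$ value and demand queries in expectation.

**Theorem V:** There are symmetric distributions over additive valuations on which bundle-size pricing earns only a $2^{-\Omega((m/\log m)^{1/3})}$ fraction of the optimal deterministic revenue.

**Connections to Other Work.** Dobzinski [10] studied the demand-query cost of optimizing over a menu. Rubinstein and Zhao [19] implement any mechanism for an additive buyer with $O(m\log m)$ bits of expected communication. Their buyer optimizes over the menu herself and transmits bits of the chosen lottery, whereas ours only responds to item prices. Kothari et al. [16] bound the symmetric menu complexity of near-optimal revenue for a unit-demand buyer with independent values. Yang and Dworczak [20] study menus that can be searched greedily.

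Theorem IV was proved in [1] for weighted matroid rank valuations, with $O(\log^3m)$ queries. Regarding Theorem V, a strict gap was known for two items [4], and bundle-size pricing earns at most $O(\log^2m)$ times the revenue of selling separately [7].

We borrow several tools:

- Theorem I uses the isolation lemma [17], in the form developed in [6, 15]. It also uses the standard discount-and-round argument [13] and a split into cheap and expensive entries as in [2].
- Theorem II uses surrogate types [5, 9, 14].
- Theorems III and V use rare types with very large values [8, 13].
- Theorem IV uses a backwards analysis in the style of [12].

**Future Directions.** As in [1], only operations are counted. Our menus may be large, and we do not bound the computation between operations. Our worst-case lower bound uses both correlation and the finiteness of the menu, and we do not know whether finiteness can be removed. We also do not know whether Theorem II holds for dominant-strategy auctions.

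## 2 Model and Preliminaries

**Valuations.** The items are $M=[m]$. Except in Theorem IV, a valuation is a vector $v\in\mathbb R_+^m$, with $v(S)=\sum_{j\in S}v_j$. A set is *$k$-optimal* if it has maximum value among the sets of size $k$. All maps are assumed measurable.

**Mechanisms.** A *menu* is a set of entries $(x,p)\in[0,1]^m\times\mathbb R_+$ that contains $(0,0)$. It is *deterministic* if all its allocations lie in $\{0,1\}^m$. A buyer picks an entry $(x(v),p(v))$ that maximizes $x\cdot v-p$; for infinite menus we require that one exists. Her profit is denoted $u(v)$. Thus
$$u(w)\ge\max\{0,\ w\cdot x(v)-p(v)\}\qquad\text{for all }v,w.\tag{1}$$
Let $\mathrm{Rev}(\mathcal D)$ and $\mathrm{DRev}(\mathcal D)$ be the suprema of $\mathbb E_{v\sim\mathcal D}\,p(v)$ over all menus and over deterministic menus. In a *bundle-size pricing*, the price of a bundle depends only on its size.

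With several independent bidders, the benchmark is the supremum of the revenue over Bayesian incentive compatible (BIC), interim individually rational auctions with nonnegative payments. In such an auction, each bidder's interim allocation and payment satisfy (1).

**Queries.** An *operation* posts item prices in $[0,\infty]$ and returns a demanded bundle and its value, with arbitrary tie-breaking. Prices in $\{0,\infty\}$ give a value query. A demand query followed by a value query simulates an operation.

**The Primitive Complexity.** An algorithm for a menu applies operations adaptively and outputs a most profitable entry. It must be correct for every additive valuation, every tie-breaking rule, and every outcome of its coins. Its *distributional cost* is the expected number of operations over its coins and $v\sim\mathcal D$. Its *worst-case cost* is the supremum over $v$ of the expected number of operations. Minimizing over algorithms gives the two versions of primitive complexity. Both are at most $m$, since $m$ value queries reveal $v$.

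## 3 Near-Optimal Menus of Logarithmic Complexity

**Theorem 3.1.** *Let $\mathrm{Rev}(\mathcal D)<\infty$ and $\varepsilon\in(0,1)$. There is a finite menu with revenue at least $(1-\varepsilon)\mathrm{Rev}(\mathcal D)$ that has a deterministic algorithm of distributional cost $O(\log(m/\varepsilon))$. The same holds for $\mathrm{DRev}$, with a deterministic menu.*

**Theorem 3.2.** *Consider $n$ independent additive bidders with finite optimal revenue. Some BIC, interim individually rational auction earns a $1-\varepsilon$ fraction of it and accesses each bidder through $O(\log(nm/\varepsilon))$ operations in expectation.*

The three lemmas below serve both theorems. The rest of the proof of Theorem 3.2 is in Appendix A.

We may assume that the benchmark is positive, and we scale it to $1$. Since the seller can post a price for the grand bundle,
$$\Pr[v(M)\ge t]\le 1/t.\tag{2}$$
Fix a pair $(x,p)$ satisfying (1), with $\mathbb E\,p(v)\le1$, and an integer $N\ge\max\{m,2\}$. We first round the allocations. The grid for cheap entries does not depend on the range of the values.

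**Lemma 3.3.** *There are a finite set $Y\subseteq[0,1]^m$ containing $0$, prices $\pi_y\ge0$ with $\pi_0=0$, and a map $v\mapsto y(v)\in Y$ with $y(v)\le x(v)$, such that:*

1. *$w\cdot y-\pi_y\le u(w)$ for every valuation $w$ and every $y\in Y$.*
2. *If $y(v)\ne0$, then $v\cdot y(v)-\pi_{y(v)}\ge u(v)-2/N^2$.*
3. *$\mathbb E\,\pi_{y(v)}\ge\mathbb E\,p(v)-4/N^2$.*
4. *If $\pi_y\le2N^2$, then all coordinates of $y$ are multiples of $N^{-6}$.*

*If $x$ is deterministic, then $Y\subseteq\{0,1\}^m$.*

**Proof:** Choose an integer $H$ with $\mathbb E[p(v)\mathbf 1_{v(M)>H}]\le N^{-2}$. Define $y(v)$ as follows.

- If $p(v)\le2N^2$ and $v(M)\le N^4$, round $x(v)$ down to multiples of $N^{-6}$.
- If $p(v)>2N^2$ and $v(M)\le H$, round $x(v)$ down to multiples of $1/(HN^2)$.
- Otherwise let $y(v)=0$.

In the first two cases $v\cdot(x(v)-y(v))\le N^{-2}$. Let $Y$ be the range of this map together with $0$. For $y\neq0$ put $\pi_y=\sup\{p(v):y(v)=y\}$. Part 1 follows from (1), and part 4 from the definition.

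If $y(v)=y(v')=y\ne0$, then (1) gives
$$p(v')\le p(v)+v'\cdot(x(v')-y)\le p(v)+N^{-2}.$$
Hence $\pi_y\le p(v)+N^{-2}$, which proves part 2.

For part 3, revenue is lost only when $y(v)=0$. In the first two cases such a type pays at most $N^{-2}$. Types with $v(M)>H$ contribute at most $N^{-2}$ in total. The remaining types pay at most $2N^2$ and, by (2), have probability at most $N^{-4}$. ∎

Let $\xi\in[0,N^{-3}]^m$, and let $\lambda\in\mathbb R_+^Y$ have $\lambda_0=0$. The menu $\mathcal M(\lambda,\xi)$ offers each $y\in Y$ at the price
$$(1-1/N)\pi_y+\lambda_y+\xi\cdot y .$$
The discount protects the revenue, and the item surcharges $\xi$ separate near-ties. The vector $\lambda$ is needed only for several bidders. Put $\beta_y=\pi_y/N-\lambda_y$, and write $z^+=\max\{z,0\}$.

**Lemma 3.4.** *If $v$ picks the allocation $k$ from $\mathcal M(\lambda,\xi)$, then $\beta_k^+\ge\beta_{y(v)}^+-3/N^2$.*

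**Proof:** This is trivial if $y(v)=0$. Otherwise, by Lemma 3.3, the profit from $k$ is at most $u(v)+\beta_k$. The profit from $y(v)$ is at least $u(v)+\beta_{y(v)}-2/N^2-m/N^3$. ∎

**Lemma 3.5.** *Fix $\lambda$. Each menu $\mathcal M(\lambda,\xi)$ has a deterministic algorithm that always stops within $O(\log N)+m$ operations. For uniform $\xi$ and $v\sim\mathcal D$, it stops within $O(\log N)$ operations with probability at least $1-3/N^2$.*

**Proof:** Let $Y_0=\{y:\pi_y\le2N^2\}$ and $\rho=N^{-18}/3$. To *fall back* means to query all $m$ values and output a best entry. The algorithm is as follows.

1. Query $v(M)$. If $v(M)>N^2$, fall back.
2. Start with the interval $[0,N^2]$ for each item. For $\lceil\log_2(3N^{21})\rceil$ rounds, post the midpoints as prices. Keep the closed upper half for each demanded item, and the closed lower half for each other item. This gives $\hat v$ with $\|\hat v-v\|_1\le\rho$.
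3. If at $\hat v$ some entry of $Y_0$ beats all other entries of $Y_0$ by more than $\rho$, output it. Otherwise fall back.

When $v(M)\le N^2$, entries outside $Y_0$ give negative profit. Replacing $\hat v$ by $v$ changes the difference between two profits by at most $\rho$. The output is therefore always correct.

By (2), step 1 falls back with probability at most $N^{-2}$. It remains to show, for each fixed $v$, that with probability at least $1-2/N^2$ the best entry of $Y_0$ leads by at least $3\rho$.

Write the best profit in $Y_0$ as $f(v-\xi)$, where $f(w)=\max_{y\in Y_0}(w\cdot y-c_y)$ and the $c_y$ do not depend on $\xi$. Fix all coordinates except $j$. Then $f$ is convex and piecewise linear in $w_j$, with slopes in $\{0,N^{-6},\dots,1\}$. It thus has at most $N^6$ breakpoints. The probability that $v_j-\xi_j$ lies within $N^{-12}$ of one is at most $2N^{-12}N^6N^3$. By a union bound, with probability at least $1-2/N^2$ this happens for no $j$.

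In that event, let $y^*$ be a best entry and let $y\in Y_0$ be another. Choose $j$ with $y_j\ne y_j^*$. Move $w_j$ by $N^{-12}$ in the direction of $y_j-y_j^*$. No breakpoint is crossed, so $y^*$ remains best, while $y$ gains at least $N^{-12}N^{-6}$ on it. The original lead was therefore at least $N^{-18}=3\rho$. ∎

**Proof of Theorem 3.1:** Start with a menu of revenue at least $1-\varepsilon/2$, deterministic if the benchmark is $\mathrm{DRev}$. Take $N=\lceil16m/\varepsilon\rceil$ and $\lambda=0$. By Lemma 3.4, each type picks some $k$ with $\pi_k\ge\pi_{y(v)}-3/N$. So for every $\xi$ the revenue is at least
$$(1-1/N)\bigl(\mathbb E\,p(v)-4/N^2-3/N\bigr)\ge\mathbb E\,p(v)-8/N\ge1-\varepsilon .$$
By averaging, some fixed $\xi$ has fallback probability at most $3/N^2$ over $\mathcal D$. The resulting cost is $O(\log N)+3m/N^2$. ∎

## 4 Bundle-Size Pricing

The first result concerns the buyer's problem for a single bundle size. Its main difficulty, as in [1], is adversarial tie-breaking. The proof is in Appendix B.

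**Theorem 4.1.** *There is a randomized algorithm that, for every monotone gross substitutes valuation and every $k$, always finds a $k$-optimal set. It uses $O(\log^5m)$ operations in expectation, under any tie-breaking rule.*

The second result shows that symmetry of the prior does not make bundle-size pricing a good benchmark. The seller gains by splitting identical-looking items into groups with different quotas. The proof is in Appendix C.

**Theorem 4.2.** *For every large $m$ there is a mixture $\mathcal D$ of i.i.d. distributions on which every bundle-size pricing earns at most $2^{-\Omega((m/\log m)^{1/3})}\,\mathrm{DRev}(\mathcal D)$.*

## 5 Hardness of Near-Optimal Revenue

**Theorem 5.1.** *There are $\varepsilon_0,c>0$ such that the following hold for all large $m$.*

*(a) For each $\varepsilon\in(0,\varepsilon_0]$ there is a distribution $\mathcal D$ on which every menu earning $(1-\varepsilon)\mathrm{DRev}(\mathcal D)$ has distributional primitive complexity at least $c\min\{m,\log(m/\varepsilon)\}$.*

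*(b) There is a distribution $\mathcal D$ on which every finite menu earning $(1-\varepsilon_0)\mathrm{DRev}(\mathcal D)$ has worst-case primitive complexity at least $cm$.*

The menus may contain lotteries. Since $\mathrm{DRev}\le\mathrm{Rev}$, the theorem applies to both benchmarks. Part (a) follows from Proposition 5.4 when $\varepsilon\le m^{-2}$, and from Proposition 5.6 otherwise. Part (b) is Proposition 5.9.

### 5.1 Definitions and Auxiliary Claims

In this section $m=2n$ with $n$ even; worthless extra items handle other values of $m$. The items form $n$ pairs $\{i,i'\}$. We use the oracle that returns the items whose value strictly exceeds their price. In each proof the algorithm's input comes from one fixed distribution, so we may fix its coins.

**Observation 5.2.** *Suppose that the run on $v$ returns the bundles $S_1,\dots,S_q$. Let $v'$ be a valuation that compares with every posted price as $v$ does, and has $v'(S_r)=v(S_r)$ for all $r$. Then the two runs coincide, so the output is also a best entry for $v'$.*

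We next force the seller to hand over about one item per pair. Let $\mu$ be a distribution on $[0,K]^m$. Assume that in each pair the larger value has mean $a\le1$ and the smaller has mean $b<a$. Put $P=mK$ and $\omega=(a+b)/2$, and let $H>P$. The distribution $\mathcal D[\mu]$ is obtained by normalizing the following weights:

- weight $1$ for a draw from $\mu$;
- for each $i$, weight $\omega/H$ for the valuation that has value $H$ for each of $i$ and $i'$, and $0$ elsewhere.

Given a menu, call an entry *cheap* if its price is at most $P$. Let $s_i$ be the supremum of $x_i+x_{i'}$ over cheap entries, and put
$$h(v)=\sum_i\Bigl(\min\{s_i,1\}\max\{v_i,v_{i'}\}+(s_i-1)^+\min\{v_i,v_{i'}\}\Bigr).$$
Every cheap entry satisfies $x\cdot v\le h(v)$. Types from $\mu$ pick cheap entries, so for them $p(v)\le h(v)$.

**Lemma 5.3.** *If a menu earns $(1-\varepsilon)\mathrm{DRev}(\mathcal D[\mu])$, then for every $A\in(0,P]$,*
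$$\Delta:=\frac{a-b}2\sum_i|s_i-1|+\mathbb E_\mu[h(v)-p(v)]\ \le\ an-A\Pr_\mu\Bigl[\sum_i\max\{v_i,v_{i'}\}\ge A\Bigr]+\varepsilon(a+\omega)n+\frac{nP}H .$$

**Proof:** We compute revenues with the unnormalized weights. High type $i$ can secure profit $Hs_i-P$, so she pays at most $H(2-s_i)+P$. Also,
$$a\min\{s,1\}+b(s-1)^++\omega(2-s)=a+\omega-\tfrac{a-b}2|s-1|.$$
The revenue is therefore at most $(a+\omega)n-\Delta+nP/H$.

For comparison, offer any choice of one item from every pair at a price just below $A$, and offer each complete pair at price $H$. The revenue of this deterministic menu is, in the limit, at least $A\Pr_\mu[\sum_i\max\{v_i,v_{i'}\}\ge A]+\omega n$. This quantity is at most $(a+\omega)n$, and the lemma follows. ∎

### 5.2 The Dependence on $\varepsilon$

**Proposition 5.4.** *For $\varepsilon\le m^{-2}$, there is a distribution on which every menu earning $(1-\varepsilon)\mathrm{DRev}$ has distributional primitive complexity $\Omega(\min\{m,\log(1/\varepsilon)\})$.*

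**Proof:** Let $\mu$ be the equal mixture of two kinds of valuations.

- A *pattern* $\sigma\in\{0,1\}^m$ has a $1$ on one uniformly random item of each pair.
- A *tied* valuation gives both items of pair $i$ the value $c_i$. The parameters $c_1,\dots,c_{n/2}$ are independent and uniform in $[\frac12,\frac32]$, and $c_{i+n/2}=2-c_i$.

Here $a=1$, $b=\frac12$, and the pair maxima always sum to $n$. Take $K=2$, $A=n$ and $H=4P/\varepsilon$. Lemma 5.3 gives $\Delta\le2\varepsilon n$.

It follows that $\sum_i|s_i-1|\le8\varepsilon n$, and that $\mathbb E[h-p]\le4\varepsilon n$ for each kind of valuation. For patterns, this gives $\mathbb E\,p(\sigma)\ge n-12\varepsilon n$. Since $p(\sigma)\le x(\sigma)\cdot\sigma\le n$, we obtain
$$\mathbb E\|x(\sigma)-\sigma\|_1\le\mathbb E\Bigl[n+\sum_is_i-2p(\sigma)\Bigr]\le32\varepsilon n.\tag{3}$$
For tied valuations, $u(v)\le h(v)-p(v)$, so $u(v)\le16\varepsilon n$ with probability at least $3/4$.

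Put $\delta=\sqrt\varepsilon$. Call an item *exposed* if its value is within $\delta$ of a price posted on it. Consider a tied $v$ with $u(v)\le16\varepsilon n$ whose run has at most $q\le n/32$ operations. Let $W$ be the space of vectors that vanish on exposed items and sum to zero on each returned bundle. We claim that $W$ has codimension greater than $n/2$.

Suppose not. For a random pattern $\sigma$, let $d$ be the orthogonal projection of $2\sigma-\mathbf 1$ onto $W$. Then $\mathbb Ed=0$ and $\|d\|_\infty\le\sqrt m$. The covariance of $2\sigma-\mathbf 1$ is at most $2I$, so
$$\mathbb E[\sigma\cdot d]=\tfrac12\mathbb E\|d\|_2^2\ge n-\operatorname{codim}W\ge n/2 .$$
Put $v'=v+\delta d/\sqrt m\in[0,2]^m$. Observation 5.2 gives $\mathbb E\,u(v')=u(v)$. But $v'$ may buy the entry chosen by $\sigma$. Using $\sigma\cdot v=n\ge p(\sigma)$ and (3), we get
$$16\varepsilon n\ge\mathbb E\,u(v')\ge\frac{\delta n}{2\sqrt m}-64\varepsilon n .$$
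This is false for large $m$, which proves the claim. Each parameter governs four items. Hence at least $3n/32$ parameters govern an exposed item.

We now show that this is unlikely. Pad the run to $q$ operations. Fix the returned bundles, the set $Z$ of these parameters, and for each of them an item and a round that witness exposure. There are at most $2^{mq}(4q+1)^{n/2}$ choices.

Given such a choice, the reported values are determined by $Lc$, where $L$ is a fixed matrix with $r\le q$ independent rows. The posted prices are functions of $Lc$. So each $c_i$ with $i\in Z$ lies in an interval of length $2\delta$ determined by $Lc$.

Choose a set $B$ of $r$ columns maximizing $|\det L_B|$. The map $c\mapsto(Lc,c_{B^c})$ has Jacobian $|\det L_B|$. The image of the parameter cube under $L$ is a zonotope of volume
$$\sum_{|B'|=r}|\det L_{B'}|\le2^{n/2}|\det L_B|.$$
Each choice thus has probability at most $2^{n/2}(2\delta)^{|Z|-r}\le2^{n/2}(2\delta)^{n/16}$.

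The union bound is below $1/4$ when $q\le c'\min\{n,\log(1/\varepsilon)\}$ for a small constant $c'$. So at least half of the tied valuations need more than $q$ operations. Tied valuations have probability at least $1/4$ under $\mathcal D[\mu]$, and the proposition follows. ∎

### 5.3 A Gaussian Instance

For constant $\varepsilon$, the menu is no longer pinned down at small scales. We show that it must still create ties between partners.

Let $g\sim\mathcal N(0,I_m)$, and let $\mu$ be the law of the valuation
$$v(g)_j=\min\{n,\ \lfloor n^2g_j^+\rfloor/n^2\}.$$
Take $K=n$ and $H=n^4$, and write $\mathcal D_n=\mathcal D[\mu]$. The rounding error $e(g)=\|g^+-v(g)\|_1$ has mean $O(1/n)$.

From now on $a=\mathbb E\max\{g_1^+,g_2^+\}$ and $b=\mathbb E\min\{g_1^+,g_2^+\}$. These differ from the means under $\mu$ by $O(n^{-2})$. Put $\kappa=(a-b)/2>0$. Let $Q$ be the permutation matrix that swaps partners.

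Both remaining proofs are by contradiction. If either bound fails for all constants, then along some sequence $n\to\infty$ there are menus earning $(1-o(1))\mathrm{DRev}(\mathcal D_n)$ whose complexity is $o(\log n)$ or $o(n)$, respectively. Fix such a sequence. Lemma 5.3 with $A=an-n^{2/3}$, together with Chebyshev's inequality, gives
$$\sum_i|s_i-1|=o(n),\qquad\mathbb E_\mu\,p(v)\ge an-o(n).\tag{4}$$

Define $F(z)=\sup(x\cdot z^+-p)$ for $z\in\mathbb R^m$, where the supremum is over cheap entries. Then $F(z)=u(z^+)$ whenever $z^+(M)\le P$. Also, $F$ is the supremum of the affine *pieces* $y\cdot z-p$, where $y$ is a cheap allocation with some coordinates set to zero. So $F$ is convex, and it is $1$-Lipschitz in $\ell_1$.

Let $y(g)$ be $x(v(g))$ with the coordinates where $g_j\le0$ set to zero. Then
$$F(z)\ge F(g)+y(g)\cdot(z-g)-e(g)\quad\text{for all }z,\qquad\mathbb E[y(g)\cdot g]\ge an-o(n).\tag{5}$$

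**Lemma 5.5.** *Let $y\in[0,1]^m$ be a random vector with $y_i+y_{i'}\le s_i$ for all $i$, and with $\mathbb E[y\cdot g]\ge an-o(n)$. Then $y\cdot g=an$ and $y\cdot Qg=-\kappa n$, up to errors of $L^1$ norm $o(n)$.*

**Proof:** Scale down each pair of coordinates so that it sums to at most $1$. By (4), this changes both quantities by $o(n)$ in $L^1$. On pair $i$, the vector $y$ now lies in the triangle with vertices $(0,0),(1,0),(0,1)$. Let $y^*$ select, in each pair, the vertex with the largest inner product with $g$. Then $\mathbb E[y^*\cdot g]=an$.

Let $\gamma_i$ be the gap between the two largest of $0,g_i,g_{i'}$. Pair $i$ contributes to $(y^*-y)\cdot g$ at least $\gamma_i/2$ times its contribution to $\|y-y^*\|_1$. So for each fixed $\eta>0$,
$$\mathbb E\|y-y^*\|_1\le2n\Pr[\gamma_1\le\eta]+o(n)/\eta .$$
Hence $\mathbb E\|y-y^*\|_1=o(n)$. By Cauchy–Schwarz, we may replace $y$ by $y^*$ in both quantities. Each is then a sum of $n$ i.i.d. terms of finite variance. For $y^*\cdot Qg$, the mean of a term is
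$$\mathbb E\bigl[\min\{g_1,g_2\}\mathbf 1_{\max\{g_1,g_2\}>0}\bigr]=b-\mathbb Eg_1^+=-\kappa .\qquad∎$$

### 5.4 An $\Omega(\log m)$ Bound for Constant $\varepsilon$

**Proposition 5.6.** *For some $\varepsilon_0>0$, every menu earning $(1-\varepsilon_0)\mathrm{DRev}(\mathcal D_n)$ has distributional primitive complexity $\Omega(\log n)$.*

Suppose not. By Markov's inequality, for some $q=o(\log n)$ the run on $v(g)$ has at most $q$ operations with probability $1-o(1)$. Set
$$t=n^{-1/4},\qquad\theta=1/\log n,\qquad\tau=t/(1-\theta),\qquad\delta=t\log^2n .$$
Let $\xi\sim\mathcal N(0,I)$ and $\tilde\xi\sim\mathcal N(0,I-Q)$ be independent of $g$. Both have standard normal coordinates, but $\tilde\xi$ moves partners in opposite directions.

We show that high revenue makes $F$ gain more from $\tilde\xi$ than from $\xi$. We then show that a short run forbids this.

**Lemma 5.7.** *With probability $1-o(1)$ over $g$,*
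$$\mathbb E_{\tilde\xi}F(g+t\tilde\xi)-F(g)\ge\tfrac{a+\kappa}2\sqrt n-o(\sqrt n),\qquad\mathbb E_\xi F(g+\tau\xi)-F(g)\le\tfrac a2\sqrt n+o(\sqrt n).$$

**Proof:** Let $\alpha=(1-\sqrt{1-2t^2})/2=(1+o(1))t^2/2$, and put
$$g'=g-\alpha(I-Q)g+t\tilde\xi,\qquad g''=(g+\tau\xi)/\sqrt{1+\tau^2}.$$
Both are standard Gaussian vectors, and both have symmetric cross-covariance with $g$.

The vectors $C=(g'+g)/2$ and $D=(g'-g)/2$ are therefore independent, and $D$ has covariance at most $O(t^2)I$. Given $C$, the function $F(C+D)-F(C-D)$ is odd in $D$ and $2\sqrt m$-Lipschitz in $\ell_2$. The Gaussian Poincaré inequality says that an $L$-Lipschitz function of a Gaussian with covariance at most $\sigma^2I$ has variance at most $L^2\sigma^2$. It gives
$$\mathbb E|F(g')-F(g)|=O(t\sqrt n)=o(\sqrt n).$$
The same holds for $g''$.

By (5) applied at $g'$,
$$F(g+t\tilde\xi)\ge F(g')+\alpha\,y(g')\cdot(I-Q)g-e(g').$$
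Since $\mathbb E\|g-g'\|_1=o(n)$, Lemma 5.5 shows that $y(g')\cdot(I-Q)g=(a+\kappa)n+o(n)$ in $L^1$.

Every piece satisfies $y\cdot z\le h(z^+)$. Hence
$$F(g+\tau\xi)\le F(g'')+\tfrac{\tau^2}2h\bigl((g'')^+\bigr),$$
and $h((g'')^+)=an+o(n)$ in $L^1$ by (4).

Since $t^2n=\sqrt n$, all errors have $L^1$ norm $o(\sqrt n)$. Condition on $g$ and apply Markov's inequality. ∎

Now call item $j$ *exposed* if $g_j$ is within $\delta$ of $0$ or of a price posted on $j$ in the run on $v(g)$.

**Lemma 5.8.** *With probability $1-o(1)$, at most $n^{0.6}$ pairs have both items exposed.*

**Proof:** We may assume that $\|g\|_\infty\le n-1$ and that the run has at most $q$ operations. Reported values are multiples of $n^{-2}$ in $[0,2n^2]$, so there are $n^{O(q)}$ possible sequences of them. Fix one sequence. Run the algorithm for $q$ rounds with these reported values and the true demanded bundles, posting arbitrary prices if it halts or is undefined.

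A price $r<n$ on item $j$ tests whether $g_j\ge(\lfloor n^2r\rfloor+1)/n^2$, and larger prices test nothing. Reveal also the signs of $g$ at the start. Given the history, the $g_j$ are then independent Gaussians restricted to intervals $I_j$. If the fixed sequence is the true one, every exposed $g_j$ is within $2\delta$ of an endpoint of its final interval. Let $\nu$ count the pairs in which both coordinates are this close to an endpoint.

Let $\psi_i$ be the reciprocal of the Gaussian measure of $I_i\times I_{i'}$. Initially $\psi_i=4$. A round splits each rectangle into at most four parts, so it multiplies $\psi_i$ by at most $4$ in conditional expectation. The outcomes in different pairs are conditionally independent.

At the end, pair $i$ contributes to $\nu$ with conditional probability at most $4\delta^2\psi_i$. Backward induction over the rounds gives
$$\mathbb E\,2^\nu\le\mathbb E\prod_i(1+4\delta^2\psi_i)\le(1+16\delta^24^q)^n\le\exp(n^{1/2+o(1)}).$$
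Thus $\Pr[\nu>n^{0.6}]\le\exp(-\Omega(n^{0.6}))$. Take a union bound over the $n^{O(q)}$ sequences. ∎

**Proof of Proposition 5.6:** Fix $g$ for which the conclusions of Lemmas 5.7 and 5.8 hold, $\|g\|_\infty\le n-1$, and the run has at most $q$ operations. Let $X$ be the set of exposed items. A set as a subscript means that the other coordinates are set to zero.

Let $W$ consist of the vectors $d$ that vanish on $X$ and satisfy $\sum_{j\in S_r:\,g_j>0}d_j=0$ for each returned bundle $S_r$. If $d\in W$ and $\|d\|_\infty\le\delta/2$, then Observation 5.2 applies to the valuation $v(g)+d_{\{j:g_j>0\}}$. Therefore
$$F(g+d)\le F(g)+y^\circ\cdot d+2/n,\tag{6}$$
where $y^\circ$ is the output allocation restricted to $\{j:g_j>0\}$.

Let $z=(t/\theta)\tilde\xi_{M\setminus X}$, and let $d$ be its orthogonal projection onto $W$. The residual $z-d$ lies in a fixed subspace of dimension at most $q$. Hence $\mathbb E\|z-d\|_1\le(t/\theta)\sqrt{2qm}$.

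Each coordinate of $d$ is a centered Gaussian of variance at most $2(t/\theta)^2$. So $\|d\|_\infty\le\delta/2$ except with superpolynomially small probability. On that exceptional event (6) fails by at most $2\|d\|_1$, which contributes negligibly to the expectation. As $\mathbb Ed=0$,
$$\theta\bigl(\mathbb EF(g+z)-F(g)\bigr)\le O(t\sqrt{qn}+1/n)=o(\sqrt n).$$

By convexity,
$$F(g+t\tilde\xi)\le\theta F(g+z)+(1-\theta)F(g+\tau\tilde\xi_X).$$
We can couple $\tilde\xi_X$ with $\xi_X$ so that they differ only on pairs with both items exposed. This changes the expectation of the last term by $O(tn^{0.6})=o(\sqrt n)$. Jensen's inequality gives $\mathbb EF(g+\tau\xi_X)\le\mathbb EF(g+\tau\xi)$. Altogether,
$$\mathbb EF(g+t\tilde\xi)-F(g)\le(1-\theta)\bigl(\mathbb EF(g+\tau\xi)-F(g)\bigr)+o(\sqrt n).$$
This contradicts Lemma 5.7. ∎

### 5.5 A Linear Lower Bound in the Worst Case

**Proposition 5.9.** *For some $\varepsilon_0>0$, every finite menu earning $(1-\varepsilon_0)\mathrm{DRev}(\mathcal D_n)$ has worst-case primitive complexity $\Omega(n)$.*

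The hard inputs depend on the menu. We obtain them from the proximal map of $F$, which moves a random point onto the places where entries tie.

**Proof:** Suppose that the worst-case cost is $\bar q=o(n)$. Put $\lambda=\sqrt{(\bar q+1)/n}$, so that $\lambda\to0$ and $\bar q=o(\lambda n)$. Define
$$w=w(g)=\arg\min_z\Bigl(F(z)+\frac{\|z-2g\|_2^2}{2\lambda}\Bigr).$$
This map is Lipschitz, and $w=2g-\lambda\bar y$ for some $\bar y\in\partial F(w)$. Run the algorithm on $w^+$. Fix its coins so that the number $q(g)$ of operations has mean at most $\bar q$.

*The derivative of $w$.* The menu is finite, so $F$ has finitely many pieces. Let $\mathcal K$ be the set of pieces that attain the maximum at $w$. Let $L$ be the space of directions in which all these pieces have the same slope.

The vector $\bar y$ is a convex combination of their gradients. So $\bar y\in y_0+L^\perp$ for any one such gradient $y_0$. Hence $w$ is the orthogonal projection of $2g-\lambda y_0$ onto the affine subspace where the pieces of $\mathcal K$ agree. It follows that $Dw=2\Pi_L$ almost everywhere, where $\Pi_L$ is the orthogonal projection onto $L$.

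*High revenue makes $\operatorname{tr}(Q\Pi_L)$ large.* By convexity and (5),
$$\bar y\cdot(w-g)\ge F(w)-F(g)\ge y(g)\cdot(w-g)-e(g).$$
Since $w-g=g-\lambda\bar y$, this gives $\bar y\cdot g\ge y(g)\cdot g-\lambda m-e(g)$. Lemma 5.5 therefore applies to $\bar y$. Gaussian integration by parts yields
$$2\,\mathbb E\operatorname{tr}(Q\Pi_L)=\mathbb E[w\cdot Qg]=-\lambda\,\mathbb E[\bar y\cdot Qg]=(\kappa+o(1))\lambda n.\tag{7}$$

*A short run makes it small.* Assume that $w^+(M)<P$; this fails with exponentially small probability. Let $Z$ contain the items with $w_j=0$, and the items whose value $w_j>0$ equals a price posted on them. Let $\chi_r$ be the indicator vector of $\{j\in S_r:w_j>0\}$. Put
$$V=\{\chi_1,\dots,\chi_{q(g)}\}^\perp,\qquad W=\{d\in V:d_Z=0\}.$$
We claim that $W=L\cap V$ almost surely.

For small $d\in W$, Observation 5.2 applies to $(w+d)^+$. So $F$ is affine on $w+W$ near $w$. Every piece in $\mathcal K$ lies below $F$ and touches it at $w$, so it coincides with $F$ there. Thus $W\subseteq L$.

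For the converse, divide the vectors $g$ into countably many classes according to the following data: $\mathcal K$, the returned bundles, the signs of $w$, the set $Z$, and a round witnessing the equality for each $j\in Z$ with $w_j>0$. Suppose that a class has a vector $d\in L\cap V$ with $d_Z\ne0$.

If $g$ and $g+sd$ both belong to that class, then their images are $w$ and $w+2sd$. The two runs return the same bundles and the same values, so they post the same prices. The two images then agree on $Z$, which forces $s=0$. Each line parallel to $d$ thus meets the class at most once. By Fubini's theorem the class is null, and the claim follows.

So $W$ has codimension at most $q(g)$ both in $L$ and in the coordinate subspace $\{d:d_Z=0\}$. The projection onto each of these is $\Pi_W$ plus a projection of rank at most $q(g)$. The projection onto the coordinate subspace is diagonal, and $Q$ has zero diagonal. Since $Q$ has operator norm $1$, we get $|\operatorname{tr}(Q\Pi_L)|\le2q(g)$.

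On the exceptional event the trace is at most $m$. Hence $\mathbb E\operatorname{tr}(Q\Pi_L)\le2\bar q+o(1)=o(\lambda n)$, contradicting (7). ∎

## A Proof of Theorem 3.2

Start with an auction of revenue at least $1-\varepsilon/2$, and let $N=\lceil16nm/\varepsilon\rceil$. Apply Lemma 3.3 to each bidder's interim rule. Consider one bidder, with prior $\mathcal D$, and let $c_y=\Pr[y(v)=y]$. Delete the nonzero entries with $c_y=0$, which affects only a null set of types. Let $d_y(\lambda)$ be the probability, over $v$ and uniform $\xi$, that she picks $y$ from $\mathcal M(\lambda,\xi)$.

**Claim A.1.** *There is $\lambda$ such that $d_y\le c_y$ for all $y\neq0$, with equality whenever $\lambda_y>0$.*

**Proof:** Let $U_\lambda(v,\xi)$ be her best profit, and put
$$\Phi(\lambda)=\mathbb E[U_\lambda-U_0]+\sum_{y\ne0}c_y\lambda_y .$$
The integrand is bounded. Distinct entries have distinct allocations, so ties have probability zero. Hence $\partial\Phi/\partial\lambda_y=c_y-d_y$.

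Minimize $\Phi$ over the box $\prod_{y\ne0}[0,2/c_y]$. By (2), $d_y\le1/\lambda_y$, so no coordinate of a minimizer is at its upper bound. The first-order conditions give the claim. ∎

The new auction treats each bidder independently, as follows.

1. Draw $\xi$, hidden from the other bidders. Use Lemma 3.5 to find her entry $y$, and charge its price.
2. If $y\ne0$, draw a surrogate type from $\mathcal D$ conditioned on $y(\cdot)=y$.
3. If $y=0$, first choose a class $z$. Class $z\ne0$ has probability $(c_z-d_z)/d_0$, and class $0$ has probability $c_0/d_0$. Draw the surrogate from $\mathcal D$ conditioned on $y(\cdot)=z$. If $d_0=0$, use any surrogate.

Each truthful bidder's surrogate is distributed exactly as her prior. Run the original allocation rule on the surrogates. A bidder who picked $y\ne0$ wins item $j$ with probability $\bar x_j=\mathbb E[x_j(v)\mid y(v)=y]\ge y_j$. Let her keep it with probability $y_j/\bar x_j$, or with probability $0$ if $y_j=0$. A bidder who picked $0$ keeps nothing.

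When the others are truthful, each bidder therefore faces exactly the menu $\mathcal M(\lambda,\xi)$. Any way of answering the operations leads to an entry of that menu, and truthful answers lead to a best one. So the auction is BIC and interim individually rational. The bound on operations follows from Lemma 3.5.

Averaging Lemma 3.4 gives $\sum_{y\ne0}(c_y-d_y)\beta_y^+\le3/N^2$. If $d_y<c_y$, then $\lambda_y=0$ and $\beta_y=\pi_y/N$. Thus
$$\sum_yd_y\pi_y\ge\sum_yc_y\pi_y-3/N .$$
As in Theorem 3.1, the revenue from each bidder drops by at most $8/N$. The total loss is at most $\varepsilon/2$. ∎

## B Proof of Theorem 4.1

We use one known fact [11, 18]. If $f$ is gross substitutes and $|X|>|Y|$, then some $e\in X\setminus Y$ satisfies
$$f(X)+f(Y)\le f(X-e)+f(Y+e).\tag{8}$$
Property (8) is preserved by restricting the ground set, passing to $f(A\cup\cdot)$, adding an additive function, and replacing each set by its complement. Write $f(e\mid S)=f(S+e)-f(S)$.

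Call a set *optimal* if it is optimal for its size. The *slopes* of $f$ are the successive differences of the optimal values. Property (8) has three immediate consequences.

- Taking $X=Y+e+e'$ shows that $f$ is submodular.
- Taking optimal sets whose sizes differ by two shows that the slopes are nonincreasing.
- Taking optimal sets whose sizes differ by one shows that an optimal set can be extended, or shrunk, by one item while staying optimal.

It follows that between optimal sets $A\subseteq B$ there are optimal sets of every intermediate size. Indeed, shrinking shows that restricting to $B$ preserves the optimal values up to size $|B|$, and $A$ can then be extended within $B$. The maximizers of $f(S)-\mu|S|$ are the optimal sets whose size lies between the number of slopes $>\mu$ and the number of slopes $\ge\mu$.

One operation maximizes $v(S)-\mu|S|$ over $A\subseteq S\subseteq B$. Post $0$ on $A$, $\mu$ on $B\setminus A$ and $\infty$ elsewhere, and add $A$ to the answer. For $\mu<0$, the set $B$ is a maximizer.

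**Lemma B.1.** *Let $f$ satisfy (8) and have at most $d$ slopes above $\mu$. Sample items $e_1,\dots,e_{j+1}$ uniformly, with or without replacement, and put $S=\{e_1,\dots,e_j\}$. Then $\Pr[e_{j+1}\notin S\text{ and }f(e_{j+1}\mid S)>\mu]\le d/(j+1)$.*

**Proof:** Put $\varphi(T)=f(T)-\mu|T|$ and $R=S+e_{j+1}$. Let $C$ be a smallest maximizer of $\varphi$ among subsets of $R$, and let $C_0$ be a smallest global maximizer. If $|C|>|C_0|$, then (8) gives $e\in C$ with $\varphi(C-e)\ge\varphi(C)$, a contradiction. So $|C|\le d$.

For $e\in R\setminus C$, submodularity gives $\varphi(e\mid R-e)\le\varphi(e\mid C)\le0$. Thus at most $d$ of the $j+1$ positions would produce the event if placed last. The bound follows by symmetry. ∎

The next lemma removes the oracle's power to break ties. Let $A\subseteq B$ be optimal, and let $h=v(A\cup\cdot)$ on the ground set $B\setminus A$.

**Lemma B.2.** *Given a maximizer $D$ of $h(S)-\mu|S|$, we can find a smallest maximizer inside $D$ and a largest maximizer containing $D$ with $O(\log^4m)$ operations in expectation.*

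**Proof:** Complementation exchanges the two tasks, so we treat the first. Maintain an optimal set $C\subseteq D$ such that the first $|C|$ slopes exceed $\mu$, starting with $C=\emptyset$. On $V=D\setminus C$ define
$$\varphi(S)=h(C\cup S)-h(C)-\mu|S| .$$
The set $V$ maximizes $\varphi$, so $\varphi$ is monotone by submodularity. Let $d$ be its number of positive slopes. If $\varphi(V)=0$, then $d=0$ and we return $C$.

Otherwise let $\mathcal J=\{0,1,2,4,\dots,T/2\}$, where $T$ is the least power of two with $T\ge4m^2$. Put $L=32|\mathcal J|$, and let $\delta^*$ be the $\lceil d/L\rceil$-th largest slope of $\varphi$. We will find $\delta>0$ with $O(\log^2m)$ operations, such that $\delta\le\delta^*$ with probability at least $1/8$.

We then replace $C$ by a maximizer between $C$ and $D$ at price $\mu+\delta/2$. This preserves the invariant. When $\delta\le\delta^*$, it reduces $d$ by at least $d/L$. So $O(\log^2m)$ iterations suffice in expectation.

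To find $\delta$, sample $T$ items of $V$ with replacement, and let $S_j$ be the set of the first $j$. For each $j\in\mathcal J$ with $\varphi(S_j)<\varphi(V)$, add the items of $V$ to $S_j$ in a fresh random order. Locate the first increase $\delta_j$ of $\varphi$ by binary search. By submodularity and monotonicity, the item $e$ responsible is uniform among those with $\varphi(e\mid S_j)>0$, and $0<\delta_j\le\varphi(e\mid S_j)$. Let $\delta=\min_j\delta_j$.

Let $x_j$ and $y_j$ be the fractions of items whose marginal given $S_j$ exceeds $0$ and $\delta^*$, respectively. Put $w_j=\max\{j,1\}$. Lemma B.1 gives $\mathbb E\sum_{j\in\mathcal J}w_jy_j\le d/32$. So this sum is at most $d/4$ with probability at least $7/8$.

With probability at least $7/8$ we have $S_T=V$. In that case the sampled items that increase $\varphi$ form a set of value $\varphi(V)$, so there are at least $d$ of them. On the other hand, the expected number of increases at steps $j+1$ with $x_0+\dots+x_j\le d/2$ is at most $d/2$. By Markov's inequality, $\sum_{j<T}x_j>d/2$ with probability at least $3/8$. Since $x_j$ is nonincreasing, this implies $\sum_{j\in\mathcal J}w_jx_j>d/2$.

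Thus, with probability at least $1/4$, some $j\in\mathcal J$ has $x_j>2y_j$. For that $j$, we have $\delta_j\le\delta^*$ with conditional probability at least $1/2$. ∎

We now prove the theorem. Maintain optimal sets $A\subseteq B$ with $|A|\le k\le|B|$, starting from $\emptyset$ and $M$. Stop if either has size $k$.

Otherwise let $n=|B\setminus A|$. Choose a random set $S\subseteq B\setminus A$ of size $\lfloor n/2\rfloor$ and a random further item $e\in B\setminus A$. Put $\mu=h(e\mid S)$. Query at price $\mu$, and use Lemma B.2 to obtain smallest and largest maximizers $C^-\subseteq C^+$.

By submodularity, every set between $C^-$ and $C^+$ is a maximizer. If $k-|A|$ lies between their sizes, we are done. Otherwise continue with $(A,A\cup C^-)$ or $(A\cup C^+,B)$, whichever brackets $k$.

By Lemma B.1, $\mu$ exceeds the $\lceil n/8\rceil$-th largest slope of $h$ with probability at most $1/4$. By the same lemma for complements, $\mu$ is below the $\lceil n/8\rceil$-th smallest slope with probability at most $1/4$. So with probability at least $1/2$, the new value of $n$ is at most $7n/8$. There are $O(\log m)$ iterations in expectation, each of expected cost $O(\log^4m)$. ∎

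## C Proof of Theorem 4.2

Choose $G=\Theta((m/\log m)^{1/3})$ and a multiple $\ell$ of $4G$ such that $\ell\ge32G^2\ln(8G^2)$ and $2G\ell\le m$. Fix disjoint groups $A_g,B_g$ of $\ell$ items each, for $g\in[G]$. Put $c_g=(g-\frac12)/G$ and $s=1/(4G)$.

For $T\subseteq[G]$, define a distribution $\mathcal D_T$ and a family of bundles $\mathcal F_T$.

- Under $\mathcal D_T$, each item $j$ draws an independent uniform $U_j\in[0,1]$ and has value $|\{g\in T:U_j\le c_g\}|$.
- A bundle in $\mathcal F_T$ takes $c_g\ell$ items from each of $A_g$ and $B_g$ when $g\in T$ (the *balanced* option). When $g\notin T$, it takes $(c_g+s)\ell$ items from $A_g$ and $(c_g-s)\ell$ from $B_g$ (the *skewed* option). It contains no other items.

Call a draw *typical* if, for every group and every $g$, the number of items in the group with $U_j\le c_g$ differs from $c_g\ell$ by less than $s\ell/2$. By Hoeffding's inequality, this has probability at least $1/2$.

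Consider a typical draw from $\mathcal D_T$, and sort each group by increasing $U_j$. Compared with the balanced option at $g$, the skewed option gains the ranks in $(c_g\ell,(c_g+s)\ell]$ from $A_g$. It loses the ranks in $((c_g-s)\ell,c_g\ell]$ from $B_g$. By typicality, each of these items has value
$$|\{g'\in T:g'>g\}|+\mathbf 1[g\in T,\ U_j\le c_g].$$
If $g\notin T$, the two options are therefore equally good. If $g\in T$, fewer than half of the gained items and more than half of the lost items carry the extra unit, so the balanced option is better by at least $1$.

It follows that the best bundle of $\mathcal F_T$ beats every bundle of $\mathcal F_{T'}$ by at least $1$ whenever $T\not\subseteq T'$. Taking $T'=\emptyset$ shows that its value is at least $1$ for nonempty $T$.

List the nonempty subsets as $T_1,\dots,T_{2^G-1}$, in nondecreasing order of size. With probability $2^{-r}$, the distribution $\mathcal D$ draws from $\mathcal D_{T_r}$ and multiplies the values by $2^r$. With the remaining probability all values are zero. This is a mixture of i.i.d. distributions.

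Price every bundle of $\mathcal F_{T_r}$ at $2^{r-1}$. A typical buyer at scale $r$ strictly prefers her best bundle in this family to every cheaper entry, so she pays at least $2^{r-1}$. Hence $\mathrm{DRev}(\mathcal D)\ge(2^G-1)/4$.

At scale $r$ we have $v(M)\le2^rmG$. So $t\Pr[v(M)\ge t]\le2mG$ for all $t$. A bundle-size pricing has at most $m$ positive prices, and a price $t$ is paid only when $v(M)\ge t$. Its revenue is thus at most $2m^2G$, which is a $2^{-\Omega(G)}$ fraction of $\mathrm{DRev}(\mathcal D)$. ∎
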